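# Exact classical statistical mechanics of dynamical systems with positive entropy

Claude

*Autonomous unpublished manuscript*

(Short title: Exact statmech of chaotic systems)

**Abstract.** The formalism of effective temperatures and a ruling (free energy) potential has been applied to strange attractors by assuming that their symbols are independent. This paper removes the assumption. We call a partition thermal if its symbol counts follow exactly the law of a prescribed biased coin or mixing Markov chain, in windows of every length and jointly over every sufficiently sparse system of windows. We prove that an ergodic system has a thermal partition if and only if its entropy $h$ is positive. The partition can be chosen generating if and only if, in addition, $h$ is smaller than the entropy of the prescribed ensemble, or the two are equal and the system is Bernoulli. Neither mixing nor a thermodynamic limit is needed. For the coin, the shortest attainable time resolution is of order $h^{-1}\ln(1/h)$ as $h\to0$.

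## 1. Introduction

Statistical mechanics assigns probabilities to macrostates, and Abaimov [1] showed how its Gibbs–Boltzmann form extends to systems without a Hamiltonian. Toss $N$ times a coin whose $n$ faces have probabilities $p_1,\dots,p_n$. Take as the macrostate the vector $\vec k$ that counts the occurrences of each face. Its probability is

$$W(\vec k)=N_{\vec k}\,p_1^{k_1}\cdots p_n^{k_n},\qquad N_{\vec k}=\frac{N!}{k_1!\cdots k_n!}.\tag{1}$$

This is a canonical distribution with inverse temperatures $\ln(p_n/p_i)$. It has a narrow maximum and yields an equation of state, a balance equation and a ruling potential. The same formula describes a multinomial multifractal. For a strange attractor, however, [1] assumes that the symbols are independent and supports this only by an appeal to mixing.

The assumption is restrictive. A generating partition with independent symbols exists only if the system is Bernoulli and has the same entropy as the coin. This excludes, for example, every attractor made of several cyclically permuted bands. Fast mixing alone does not give (1) either. For a symmetric two-state Markov chain with one-step correlation $r$, the variance of a count is asymptotically $(1+r)/(1-r)$ times the binomial variance.

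Ergodic theory offers several partial remedies. Sinai [2] obtains independent symbols when the coin has no more entropy than the system, but by Ornstein's theory [3] they can generate only in the Bernoulli case just described. Krieger's generator theorem [4] retains the whole dynamics. Its refinement by Grillenberger and Krengel [5] prescribes the law of words, but only up to one fixed length; see also [6]. Burton and Denker [7], Volný [8], and Kosloff and Volný [9] construct observables with Gaussian behaviour in every aperiodic ergodic system, and [10] removes ergodicity from the last result. These statements are asymptotic, as are the local limit theorems for particular chaotic maps [11]. Finally, examples of Shepp (see [12]) and Szász [13] show that a dependent point process can have exactly Poisson counts on intervals. They do not say which dynamical systems carry such processes.

This paper obtains all three properties at once: a generating partition, the exact law (1), and validity for every $N$. It also determines which systems admit the resulting description. The proof uses markers in the manner of Keane and Smorodinsky [14], the small-support argument of Carathéodory as used by Koller and Megiddo [15], the classical parity construction of partially independent bits (see, e.g., [16]), and Austin's weak Pinsker theorem [17].

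## 2. Models

Our dynamical system is an ergodic invertible measure-preserving map $f$ of a standard probability space $(X,\mu)$, with Kolmogorov–Sinai entropy $h$. A measurable partition into cells $1,\dots,n$, where $n\ge2$, defines a stationary process: $\zeta_t(x)$ is the label of the cell containing $f^t x$. The partition is *generating* if the sequence $(\zeta_t)_{t\in\mathbb Z}$ determines $x$ almost everywhere.

Our *reference ensemble* is a stationary, irreducible, aperiodic Markov chain $\xi$ on the same $n$ symbols. Its entropy rate $h_*$ is positive. The main example is the coin with all $p_i>0$, for which $h_*=-\sum_i p_i\ln p_i$. We write $H(\cdot)$ for Shannon entropy and $\langle\cdot\rangle$ for expectation.

A microstate is a word. Its macrostate, or *content*, is its vector of symbol counts. For a finite set of cut points $F=\{t_0<\dots<t_j\}\subset\mathbb Z$, the *record* of a sequence on $F$ is the list of its contents in the windows $[t_0,t_1),\dots,[t_{j-1},t_j)$.

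Fix an integer $m\ge3$. For an integer $L\ge m$, call $F$ *$(m,L)$-sparse* if any $L$ consecutive integers contain at most $m$ of its points. A process, or the partition defining it, is *$(m,L)$-thermal* if its record on every $(m,L)$-sparse set has exactly the same law as the record of $\xi$. It is *thermal* if this holds for some $L$.

The definition has two immediate consequences.

- Any $\lfloor m/2\rfloor$ windows, of arbitrary lengths and positions, have the reference joint law of macrostates. For the coin, (1) therefore holds for every $N\ge1$.
- Any chain of adjacent windows of lengths at least $L/m$ has the reference joint law, however many windows it contains. For the coin, these macrostates are exactly independent.

Put $g(x)=(1+x)\ln(1+x)-x\ln x$.

**Theorem.** *Fix the reference ensemble and $m\ge3$.*

*(a) The system has a thermal partition if and only if $h>0$.*

*(b) It has a generating thermal partition if and only if either $0<h<h_*$, or $h=h_*$ and the system is Bernoulli.*

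*(c) There is a constant $L_0$, depending only on the reference ensemble and $m$, such that the partitions in (a) and (b) can be taken $(m,L)$-thermal for any $L\ge L_0$ satisfying*

$$g(nm/L)<h.\tag{2}$$

*For a fixed coin, the least possible $L$, in either (a) or (b), satisfies*

$$\Big(\frac{n-1}{2}-o(1)\Big)\frac mh\ln\frac1h\ \le\ L_{\min}\ \le\ \big(n+o(1)\big)\frac mh\ln\frac1h\tag{3}$$

*as $h\to0$, uniformly over all systems of entropy $h$.*

We use the following published results. A system is called Bernoulli if it is isomorphic to an i.i.d. process, of finite or infinite entropy.

- **(K1)** Bernoulli systems of equal entropy are isomorphic. Their positive powers and nontrivial factors are Bernoulli and have positive entropy [3]. The chain $\xi$ is Bernoulli [18].
- **(K2)** An ergodic system has a Bernoulli factor of any positive finite entropy not exceeding its own [2].
- **(K3)** For every $\varepsilon>0$, an ergodic system is isomorphic to a direct product of a Bernoulli system and a system of entropy less than $\varepsilon$ [17].
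- **(K4)** The first-return map of an ergodic system of entropy $h$ to a set of measure $\gamma>0$ is ergodic and has entropy $h/\gamma$ [19].
- **(K5)** Suppose an ergodic system on a non-atomic space has finite entropy, exceeding that of one of its factors by less than $\ln2$. Then there is a $\{0,1\}$-valued function whose values along the orbit of a point, together with the image of that point in the factor, determine the point almost everywhere [20, 21].

## 3. Markers and gaps

We first construct thermal Bernoulli processes with a wide range of entropies. Each will also have room to carry information that the records cannot detect.

Cut a trajectory of $\xi$ just before every occurrence of the symbol 1. The pieces, which we call *loops*, are independent and identically distributed. For a concatenation $w$ of loops, let $P(w)$ be the product of their probabilities. Only loops of positive probability are used, and lengths are measured in symbols.

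Since $h_*>0$, there are two different loops $u$ and $v$. Let $\rho$ be the sum of their lengths, and set $L_0=(m+1)\rho$. Throughout this section, $L\ge L_0$ is fixed.

For an integer $J\ge3$, define the *markers*

$$M_\epsilon=u^J\,v\,c_{\epsilon_0}c_{\epsilon_1}\cdots c_{\epsilon_m}\,v,\qquad c_0=uv,\quad c_1=vu,\quad \epsilon\in\{0,1\}^{m+1}.\tag{4}$$

All markers have the same length $D\ge J$, the same content and the same weight $P(M_\epsilon)$. The *parity* of a marker is $\sum_j\epsilon_j \bmod 2$. An occurrence of a marker always means an occurrence as a string of whole loops.

Two occurrences cannot overlap. Otherwise a nonempty proper suffix of one marker would be a prefix of another. This prefix ends in $v$, so it begins with $u^J$. But $u^J$ occurs in a marker only at its start, because all later runs of $u$ consist of at most two loops.

A *gap* is a possibly empty concatenation of loops containing no marker. Almost every trajectory splits uniquely into alternating markers and gaps. Conversely, since markers cannot overlap, concatenating markers and gaps alternately creates no new marker. The *skeleton* $\Sigma\subset\mathbb Z$ is the set of times at which markers begin.

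After the end of a marker the loops start afresh. The next gap and marker equal $G$ and $M$ precisely when the following loops spell $GM$, which has probability $P(G)P(M)$. Hence the gap lengths are i.i.d. under the first-return measure. Moreover, conditionally on $\Sigma$:

- all markers and gaps are independent;
- each marker is uniform over the $2^{m+1}$ possibilities;
- a gap of length $\ell$ has a law $P_\ell$ depending only on $\ell$.

Let $\lambda$ be the length of a gap, and let $\gamma$ be the probability that $0\in\Sigma$. Kac's formula gives $1/\gamma=D+\langle\lambda\rangle$, so $\gamma\to0$ as $J\to\infty$. A nonnegative integer variable of mean $s$ has entropy at most $g(s)\le1+\ln(1+s)$, with the maximum attained by the geometric law. Therefore

$$\gamma H(\lambda)\le\gamma\big(1+\ln(1/\gamma)\big)\longrightarrow0\qquad(J\to\infty).\tag{5}$$

By (K4),

$$h_*=\gamma\big[H(\lambda)+(m+1)\ln2+\langle H(P_\lambda)\rangle\big].\tag{6}$$

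Almost all of this entropy lies inside the gaps. The next lemma shows that sparse records need only a small part of it. Put $x=nm/L$.

**Lemma 1.** *For each possible gap length $\ell$ there is a law $Q_\ell$ on gaps of that length with two properties. First, for every $(m,L)$-sparse $F\subset\{1,\dots,\ell-1\}$, the record on $F\cup\{0,\ell\}$ has the same law under $Q_\ell$ and $P_\ell$. Second,*

$$H(Q_\ell)\le \ell\,g(x)+n(m+1)\ln(1+1/x).\tag{7}$$

*Proof.* The case $\ell=0$ is trivial. Otherwise, each such record is a list of at most $s=m\lceil\ell/L\rceil+1$ nonzero vectors in $\mathbb Z_{\ge0}^n$, whose entries add up to $\ell$. The list determines $F$, because it determines the lengths of the windows. Padding it with zero vectors shows that the number of pairs consisting of a set $F$ and a value of its record is at most

$$K=\binom{\ell+ns}{ns}.$$

Each pair imposes one linear equation on $Q_\ell$. The equations for $F=\varnothing$ imply normalization, so the nonnegative solutions form a polytope. It is nonempty because it contains $P_\ell$.

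Take $Q_\ell$ to be a vertex. The columns of the linear system indexed by its support are linearly independent. Indeed, a linear dependence would allow a small perturbation of $Q_\ell$ in two opposite directions within the polytope. Thus the support has at most $K$ elements, and $H(Q_\ell)\le\ln K$.

The binomial theorem gives $Kx^{ns}\le(1+x)^{\ell+ns}$, that is,

$$\ln K\le\ell\ln(1+x)+ns\ln(1+1/x).$$

Since $ns\le x\ell+n(m+1)$ and $g(x)=\ln(1+x)+x\ln(1+1/x)$, we obtain (7). ∎

For $0\le\theta\le1$, put $Q^\theta_\ell=(1-\theta)Q_\ell+\theta P_\ell$. These laws also have the first property of Lemma 1.

**Lemma 2.** *Let a stationary sequence of alternating markers and gaps have a skeleton with the same law as that of $\xi$. Suppose that, conditionally on the skeleton and possibly on some further variable $y$:*

- *the markers and gaps are all independent;*
- *each gap of length $\ell$ has law $Q^\theta_\ell$;*
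- *each marker is uniform among those of one parity, where this parity may depend on $y$, the skeleton and the position.*

*Then the sequence is $(m,L)$-thermal.*

*Proof.* Fix a sparse set $F$ and condition on $(y,\Sigma)$. The points of $F$ cut the markers and gaps into pieces. Every window of the record is a union of such pieces, so the record is a fixed function of their contents. By independence, it suffices to show that, within each single gap or marker, the contents of the pieces have the same joint law as they do for $\xi$ given $\Sigma$.

For a gap, this is the first property of Lemma 1.

In a marker, the blocks $c_{\epsilon_0},\dots,c_{\epsilon_m}$ occupy $(m+1)\rho\le L$ consecutive sites. These sites include at most $m$ points of $F$, so at least one of the $m+1$ blocks has no cut in its interior. Exchanging $uv$ and $vu$ in that block leaves the content of every piece unchanged. It is also a bijection between even and odd markers. Hence the contents have the same law for a uniform even marker, a uniform odd marker and a uniform unrestricted marker.

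The conditional law of the record therefore equals that of $\xi$ given $\Sigma$. Averaging over $(y,\Sigma)$ completes the proof. ∎

Define the process $B^\theta$ by taking the skeleton of $\xi$ and filling it independently with uniform *even* markers and with gaps of laws $Q^\theta_\ell$.

This is a stationary function of $\xi$ and an independent i.i.d. sequence of uniform variables: use the variable at the start of each marker to choose that marker and the following gap. Hence $B^\theta$ is Bernoulli by (K1). Its skeleton can be read from its symbols, and its first-return process at markers is i.i.d. By (K4), its entropy is

$$e(\theta)=\gamma\big[H(\lambda)+m\ln2+\langle H(Q^\theta_\lambda)\rangle\big].\tag{8}$$

Since $H(Q^\theta_\ell)\le\ell\ln n$ and $\langle\lambda\rangle<\infty$, dominated convergence shows that $e$ is continuous. Equations (5)–(8), together with $\gamma\langle\lambda\rangle\le1$, give

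$$e(1)=h_*-\gamma\ln2,\qquad e(0)\le g(nm/L)+o(1)\qquad(J\to\infty).\tag{9}$$

## 4. Generating partition

We now prove the theorem, beginning with existence.

**The case $0<h<h_*$.** Choose any $L\ge L_0$ satisfying (2). Such an $L$ exists because $g(x)\to0$ as $x\to0$. By (9), we can fix $J$ so large that

$$e(0)<h<e(1).$$

This also fixes $\gamma$. By (K3), the system splits as $Y\times B$, where $B$ is Bernoulli and the entropy $h_Y$ of $Y$ satisfies

$$h_Y<\min\{\gamma\ln2,\ h-e(0)\}.\tag{10}$$

The entropy $h-h_Y$ of $B$ lies between $e(0)$ and $e(1)$. By continuity it equals $e(\theta)$ for some $\theta$. By (K1), we may therefore identify the system with $Y\times B^\theta$. A point is now a pair $(y,\omega)$, where $y$ is independent of the symbol sequence $\omega$.

We will store $y$ in the parities of the markers. Consider the factor consisting of the pairs $(y,\Sigma)$, where $\Sigma$ is the skeleton of $\omega$. Take its first-return map to the set $\{0\in\Sigma\}$. This map is ergodic. Its space is non-atomic, because the gap lengths are i.i.d. and nonconstant: both the empty word and $v$ are gaps.

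The first-return map of the skeleton alone is a factor of this map. By (K4) and (10), their entropies differ by

$$h_Y/\gamma<\ln2.$$

Thus (K5) supplies a bit $b_t=b_t(y,\Sigma)$ for each $t\in\Sigma$, defined by a shift-equivariant rule, such that $\Sigma$ and $(b_t)_{t\in\Sigma}$ determine $y$ almost surely. To be precise, they determine the point of $Y$ at the first marker time $t\ge0$, and hence determine $y$ by invertibility.

Construct $\zeta$ from $\omega$ as follows. In the marker starting at $t$, exchange $uv$ and $vu$ in the last block $c_{\epsilon_m}$ if $b_t=1$. Leave everything else unchanged. This rule commutes with the shift, so the value of $\zeta_0$ defines a partition of $X$.

*The partition is thermal.* Conditionally on $(y,\Sigma)$, the bits $b_t$ are constants. The markers and gaps of $\omega$ remain independent with their prescribed laws, because $y$ is independent of $\omega$. Hence the marker of $\zeta$ at $t$ is uniform with parity $b_t$, and Lemma 2 applies.

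*The partition is generating.* The sequence $\zeta$ has the same skeleton as $\omega$, so it reveals $\Sigma$. Its marker parities reveal all the $b_t$, and therefore $y$. Undoing the exchanges then recovers $\omega$.

**The case $h\ge h_*$.** By (K2) and (K1), the chain $\xi$ itself is a factor of the system. This gives a partition that is $(m,L)$-thermal for every $L$. If $h=h_*$ and the system is Bernoulli, (K1) makes this partition generating. All the existence statements are now proved.

**Necessity in (a).** Suppose a partition is $(m,L)$-thermal, and put $N=\lceil L/m\rceil$. Every finite set of multiples of $N$ is sparse. Hence the sequence of contents

$$\vec k_{[jN,(j+1)N)},\qquad j\in\mathbb Z,$$

has the same law as for $\xi$. It is a factor of $f^N$, so its entropy rate is at most $Nh$.

For $\xi$, this content is not almost surely constant. Otherwise, comparing $[0,N)$ with $[1,N+1)$ would give $\xi_N=\xi_0$ almost surely, contradicting $h_*>0$. The sequence of contents is thus a nontrivial factor of a power of a Bernoulli system. Its entropy rate is positive by (K1), and so $h>0$.

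**Necessity in (b).** Since $m\ge3$, the set $\{0,1,2\}$ is sparse. Thus $(\zeta_0,\zeta_1)$ has the reference law. For a generating partition,

$$h=H(\zeta_1\mid\zeta_0,\zeta_{-1},\dots)\le H(\zeta_1\mid\zeta_0)=h_*.$$

Equality holds only if $\zeta$ is Markov. In that case it has the law of $\xi$, and the system is Bernoulli.

**Resolution.** As $x\to0$, we have $g(x)\sim x\ln(1/x)$. The solution of $g(x)=h$ is therefore asymptotic to $h/\ln(1/h)$. Condition (2) gives the upper bound in (3).

For the coin, the contents of successive windows of length $N=\lceil L/m\rceil$ are independent with law (1). Stirling's formula gives $\max W=O(N^{-(n-1)/2})$, so

$$Nh\ \ge\ H(W)\ \ge\ \frac{n-1}{2}\ln N-C,\tag{11}$$

where $C$ depends only on the coin. Since $H(W)>0$ for each $N$, the first inequality forces $N\to\infty$ as $h\to0$. Then (11) gives first $\ln N\ge(1-o(1))\ln(1/h)$, and next

$$N\ge\Big(\frac{n-1}{2}-o(1)\Big)\frac1h\ln\frac1h.$$

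As $L>m(N-1)$, the lower bound in (3) follows. The theorem is proved. ∎

The proof that $h>0$ is necessary used arbitrarily long chains of windows, and this cannot be avoided. Call a process *$m$-exact* if its records have the reference law on all sets of at most $m$ points. Partially independent processes of zero entropy are known [22]. The following statement also controls counts in windows of unbounded length.

**Proposition.** *There is an ergodic $m$-exact process of zero entropy.*

*Proof.* Let $\mathcal R$ be the set of $m$-exact stationary laws obtained by concatenating i.i.d. nonempty words of finite mean length. These laws are ergodic. The set contains the law of $\xi$, with loops as the words.

Take $\nu\in\mathcal R$ and $m'\ge m$. Merging the words in groups of $J$ represents the same law by i.i.d. words whose length $\lambda$ has mean $1/\gamma\ge J$. For each length $\ell$, replace the conditional law of the word by a vertex as in Lemma 1, now preserving the records with at most $m'$ interior cuts. The vertex has support of size at most $(\ell+1)^{n(m'+1)}$.

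Conditioning on the word boundaries, as in Lemma 2, shows that the new process has the same record laws as $\nu$ on all sets of at most $m'$ points. It therefore belongs to $\mathcal R$ and agrees with $\nu$ on words of length $m'-1$. By (K4) and Jensen's inequality, its entropy is at most

$$\gamma\big[g(1/\gamma)+n(m'+1)\ln(1+1/\gamma)\big],$$

which tends to zero as $J\to\infty$.

Entropy is upper semicontinuous in the weak topology. Hence, for each $\varepsilon>0$, the laws of entropy below $\varepsilon$ form an open dense subset of the compact closure $\overline{\mathcal R}$. The ergodic laws form a dense $G_\delta$ subset of $\overline{\mathcal R}$, and every law in $\overline{\mathcal R}$ is $m$-exact. Baire's theorem completes the proof. ∎

## 5. Equation of state and ruling potential

An ergodic Sinai–Ruelle–Bowen measure of a $C^2$ diffeomorphism with a positive Lyapunov exponent has $0<h<\infty$ [23]. The theorem therefore applies to every attractor carrying such a measure, whether or not it is mixing.

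Choose any coin with $h_*>h$, take $m\ge4$, and take a generating thermal partition. All averages below are with respect to the invariant measure. By ergodicity, they are also time averages along a typical orbit.

Following [1], define

$$\beta_i=\frac1{T_i}=\ln\frac{p_n}{p_i}\quad(i<n),\qquad Z=\Big(1+\sum_{i<n}e^{-\beta_i}\Big)^N,\qquad A(\vec k)=\sum_{i<n}\beta_ik_i-\ln N_{\vec k}.$$

For every $N$, equation (1) becomes

$$W(\vec k)=Z^{-1}e^{-A(\vec k)}.\tag{12}$$

Thus the free energy $A$ is exactly the ruling potential. Differentiating $\ln Z$ gives the equation of state and the fluctuations:

$$\langle k_i\rangle=Np_i,\qquad \operatorname{Cov}(k_i,k_j)=N(p_i\delta_{ij}-p_ip_j).\tag{13}$$

At a minimum of $A$, transferring one count between the symbols $i$ and $n$ cannot lower $A$. Therefore

$$\ln\frac{k_n}{k_i+1}\ \le\ \frac1{T_i}\ \le\ \ln\frac{k_n+1}{k_i},\tag{14}$$

with the usual conventions when a count vanishes. The outer expressions are the two one-step differences of $\ln N_{\vec k}$. This is the balance equation at finite $N$.

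Relaxation is also governed by the deterministic dynamics. Let $\vec k(t)$ be the content of the moving window $[t,t+N)$, where $0\le t\le N$. The set $\{0,t,N,N+t\}$ is sparse, so the pair $(\vec k(0),\vec k(t))$ has the same law as for the coin. Exchangeability and independence of the coin tosses give

$$\big\langle\vec k(t)\mid\vec k(0)\big\rangle=\Big(1-\frac tN\Big)\vec k(0)+t\vec p.\tag{15}$$

By Stirling's formula,

$$A(\vec k)+\ln Z=\Psi(\vec k)+O(\ln N),\qquad \Psi(\vec k)=\sum_i k_i\ln\frac{k_i}{Np_i}.$$

On vectors with sum $N$, the function $\Psi$ is convex and has its minimum, zero, at $N\vec p$. It is therefore nonincreasing along the path (15), and at time $t$ it is at most $(1-t/N)\Psi(\vec k(0))$.

One conclusion of [1] does not carry over. The Boltzmann entropy per step, $N^{-1}\ln N_{\vec k}$, converges almost surely to $h_*$. The Gibbs entropy per step, $N^{-1}H(\zeta_0,\dots,\zeta_{N-1})$, converges to $h$. For a generating thermal partition, the two agree only in the Bernoulli case $h=h_*$. The deficit $h_*-h$ is carried by correlations that no sparse record detects.

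## 6. Conclusion

Positive entropy is necessary and sufficient for an ergodic system to have the exact macroscopic statistics of a given coin or mixing Markov chain, in the sense of Section 2. Whenever the ensemble has more entropy than the system, these statistics can be obtained without losing any dynamical information. For the coin, the canonical distribution, equation of state, balance equation and ruling potential then hold at every finite $N$. The time resolution is determined up to a factor $2n/(n-1)\le4$ as $h\to0$.

The partitions obtained are measurable, and the proof gives no geometric regularity of their cells. It does not assert (1) for a partition chosen in advance. Indeed, the theorem shows that the effective temperatures depend on the partition: every choice with $h_*>h$ occurs for the same attractor. The sharp constant in (3), and the classification of zero-entropy systems with $m$-exact partitions, are not settled here.
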